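\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ca}{\widehat{C}_\alpha}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short construction of multipole vortex patch equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
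Hassainia and Wheeler proved that every non-degenerate rotating, translating or stationary configuration of point vortices, for the Euler or the generalized surface quasi-geostrophic equations, is the limit of a locally unique family of steady vortex patches. We give a short, self-contained proof of their theorem, including the asymptotics, symmetry and convexity of the patches. One argument covers both equations and all three types of motion. Factoring the kernel turns the boundary equation into a power series in a Banach algebra, so that its regularity requires no singular integral estimates. Allowing each patch an artificial drift makes the linearization invertible, and a conservation law then forces the drift to vanish. The proof also shows that the boundaries are real-analytic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Historical discussion}
Our subject is the family of planar active scalar equations
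\begin{equation}\label{eq:gsqg}
  \partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp(K*\omega),
\end{equation}
whose kernel depends on a parameter $\alpha\in[0,1)$:
\[
  K(z):=\begin{cases}
    \dfrac1{2\pi}\ln|z| & \text{if }\alpha=0,\\[2ex]
    -\dfrac{\Ca}{2\pi\alpha}\,|z|^{-\alpha} & \text{if }0<\alpha<1,
  \end{cases}
  \qquad\quad
  \Ca:=\frac{2^\alpha\,\Gamma(1+\frac\alpha2)}{\Gamma(1-\frac\alpha2)}.
\]
The first case is the Euler equation and the second is the generalized surface quasi-geostrophic (gSQG) equation. In both,
\begin{equation}\label{eq:gradK}
  \nabla K(z)=\frac{\Ca}{2\pi}\,\frac{z}{|z|^{\alpha+2}}.
\end{equation}
A \emph{vortex patch equilibrium} is a linear combination of characteristic functions of bounded domains which moves under \eqref{eq:gsqg} as a rigid body.

Rotating patches near the disc were found numerically by Deem and Zabusky \cite{DZ}. They were constructed by Burbea \cite{Bu} for $\alpha=0$ and by Hassainia and Hmidi \cite{HH} for $0<\alpha<1$, and Castro, C\'ordoba and G\'omez-Serrano \cite{CCG} showed that their boundaries are analytic. Equilibria with several components can be sought near systems of point vortices. For the Euler equation this goes back to Turkington \cite{Tu} and Wan \cite{Wan}; see also Long, Wang and Zeng \cite{LWZ} for bounded domains. Hmidi and Mateu \cite{HM} found a rescaling of the contour dynamics equations which brings symmetric pairs within reach of the implicit function theorem for every $\alpha\in[0,1)$. Building on their estimates, Hassainia and Wheeler \cite{HW} treated all non-degenerate configurations. Cuba \cite{Cu} later carried the scheme of \cite{HW} over to $1\le\alpha<2$, a range we do not consider. Further references can be found in Garc\'ia's survey \cite{Ga}.

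The aim of this note is to give a simpler proof of the main theorem of \cite{HW}. No result from the vortex patch literature will be used.

\subsection{Statement of the general result}
Identify $\R^2$ with $\C$, and place point vortices of circulations $\pi\gamma_j\ne0$ at distinct points $z_j=x_j+iy_j$. Given $\Omega,U\in\R$, they follow the rigid motion $\dot z=i(\Omega z+U)$ exactly when
\begin{equation}\label{eq:P}
  \cP_j(\lambda):=\Omega z_j+U-\pi\sum_{k\ne j}\gamma_k\nabla K(z_j-z_k)=0,\qquad j=1,\dots,N.
\end{equation}
Here $\lambda\in\R^{3N+2}$ lists the numbers $x_j,y_j,\gamma_j,\Omega,U$, and $\cP=(\cP_1,\dots,\cP_N)$ takes values in $\C^N=\R^{2N}$. The following notion is that of \cite[Definition 1.1]{HW}.

\begin{definition}\label{def:nondeg}
Let $\lambda^*$ solve \eqref{eq:P}. Put $d=1$ if it rotates or translates, and $d=3$ if it is stationary, that is, if $\Omega^*=U^*=0$. We say that $\lambda^*$ is \emph{non-degenerate} if the entries of $\lambda$ can be divided into two groups $\lambda_1\in\R^{2N-d}$ and $\lambda_2$ so that $D_{\lambda_1}\cP(\lambda^*)$ is injective, or equivalently has a range of codimension $d$.
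\end{definition}

In the stationary problem $\Omega$ and $U$ are kept equal to zero, as in \cite{HW,Cu}, so in that case they belong to $\lambda_2$.

\begin{theorem}[Hassainia--Wheeler]\label{thm:main}
For every $\alpha\in[0,1)$, each non-degenerate solution of \eqref{eq:P} is the limit as $\eps\to0$ of a locally unique $C^1$ curve of vortex patch equilibria. These consist of $N$ strictly convex, nearly circular patches of radii approximately $\eps b_1,\dots,\eps b_N$, where the $b_j>0$ are arbitrary.
\end{theorem}

The precise version is Theorem~\ref{thm:precise}, which contains \cite[Theorems 2.7 and 2.8]{HW}. It also gives the analyticity of the boundaries, anticipated in \cite[Remark 1.3]{HW}. Expansions to all orders, and mixtures of patches with point vortices, are covered by Remark~\ref{rem:b}.

\subsection{Idea of the proof}
We keep the ansatz of \cite{HM,HW}, and we too apply the implicit function theorem at $\eps=0$. The work in those papers lies in verifying its hypotheses, and this is where the proofs differ.

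\emph{Regularity.} In \cite{HW} the Euler and gSQG functionals are derived separately, their singular terms are cancelled by Taylor expansions, and their $C^1$ regularity is taken from the kernel estimates of \cite{HM}. We instead write each chord of a boundary as the corresponding chord of the circle times a factor close to $1$. The singularity of the kernel then becomes a fixed integrable weight, and what remains is a power series in a Banach algebra. The functional is therefore analytic, and the division by the small parameter only removes a factor from each term of a series.

\emph{Linearization.} We never differentiate the contour integral. The first variation of the stream function is the potential of a thin layer along the circle, which displays the linearized operator as a constant minus a convolution.

\emph{The cokernel.} Euclidean invariance prevents the linearization from being onto. In \cite{HW} this is met by integral identities for the functional and a modified implicit function theorem, with one auxiliary map for each type of motion. We let the $j$th patch drift with an extra velocity $ip_j$, so that the usual implicit function theorem applies. Conservation of impulse then reads $(\pi+o(1))|p|^2=0$.

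These devices have precedents. Kernels are factored through the chord of the circle in, for example, \cite{HHM}. Analytic boundary functionals are used for hollow vortices in \cite{CWW} and for translating pairs in \cite{FHM}, and independent radii appear in \cite{LWZ}. The spectrum at the disc is known \cite{Bu,HH}, and is expressed through the Fourier coefficients of a general kernel in \cite{HXX}. The drifts are an instance of the unfolding parameters used to continue periodic orbits of conservative systems \cite{MFGDV}. That conservation laws account for the cokernel in the present problem is an observation of \cite{HW}.

\subsection{Notation}\label{sec:notation}
For $a,b\in\C$ we write $a\cdot b=\Re(\bar ab)$. Gradients are complex numbers, so that $\nabla^\perp=i\nabla$, and $dA$ is area measure. Functions on $\T=\R/2\pi\mathbb Z$ have the variable $\theta$, a prime means $\partial_\theta$, and $w$ always stands for $e^{i\theta}$. We set
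\[
  \kappa(t):=-K(e^{it}-1),\qquad \kappa_n:=\int_\T\kappa(t)\cos nt\,dt,\qquad (\kappa*u)(\theta):=\int_\T\kappa(t)u(\theta-t)\,dt.
\]
The function $\kappa$ is even, and it is integrable because $\alpha<1$.

A map between real Banach spaces is \emph{analytic} near a point if it is there the sum of a power series whose $n$-linear term has norm at most $C^{n+1}$. Beyond calculus, we use three textbook facts.
\begin{itemize}
\item The analytic implicit function theorem \cite[Section 4.5]{BT}. Let $G(x,y)$ be analytic near a zero $(x_0,y_0)$ at which $D_yG$ is an isomorphism, and let $B$ be a small enough ball about $y_0$. Then for $x$ near $x_0$ there is exactly one zero $y(x)\in B$, and it is analytic in $x$.
\item The Fredholm alternative: an injective compact perturbation of the identity is invertible.
\item Privalov's theorem \cite[Chapter III, \S13]{Zy}: the projection $\Pi$ of a Fourier series onto its negative frequencies is bounded on $C^\beta(\T)$ for $0<\beta<1$.
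\end{itemize}

\subsection{Outline of the paper}
Section~\ref{sec:identities} records the conservation law and Section~\ref{sec:equations} sets up the equations. Section~\ref{sec:regularity} proves that they are analytic and computes their linearization. The theorem is stated in full and proved in Section~\ref{sec:existence}.

\section{Desingularization of general vortex equilibria}

Fix a non-degenerate solution $\lambda^*$. From now on $\lambda=(\lambda_1,\lambda_2^*)$, with $\lambda_1$ close to $\lambda_1^*$.

\subsection{Integral identities}\label{sec:identities}
To a bounded, compactly supported $\omega$ we associate the relative stream function
\[
  \Psi(z):=(K*\omega)(z)-\tfrac12\Omega|z|^2-U\Re z.
\]
It is $C^1$, since $\nabla K$ is locally integrable. For $\mu\in\R^d$ define the vector field
\[
  V_{\mu,\lambda}(z):=\begin{cases}
    i\mu(\Omega z+U)&\text{if }d=1,\\
    \mu_1+i\mu_2+i\mu_3z&\text{if }d=3.
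  \end{cases}
\]
This is the velocity of a rigid motion. In particular it is divergence free, and it has at most one zero when $\mu\ne0$.

\begin{lemma}\label{lem:identity}
With $V=V_{\mu,\lambda}$, we have
\[
  \text{\rm(i)}\quad \sum_{j=1}^N\gamma_j\,\cP_j(\lambda)\cdot V(z_j)=0,
  \qquad\qquad
  \text{\rm(ii)}\quad \int_\C\omega\,\nabla\Psi\cdot V\,dA=0.
\]
\end{lemma}

\begin{proof}
For both values of $d$ we have $(\Omega z+U)\cdot V(z)=0$. Since $\nabla K$ is odd, the integral in (ii) therefore equals
\[
  \frac12\iint\omega(z)\omega(\xi)\,\nabla K(z-\xi)\cdot\big(V(z)-V(\xi)\big)\,dA(z)\,dA(\xi).
\]
The integrand vanishes, because $\nabla K(z-\xi)$ is parallel to $z-\xi$ and $V(z)-V(\xi)$ is perpendicular to it. The same symmetrization of the sum over $j\ne k$ gives (i).
\end{proof}

\subsection{Boundary equations}\label{sec:equations}
Consider first a single patch of unit size. If $h\colon\T\to\C$ is small in $C^1$, then $\phi=w+h$ winds once around the origin with increasing argument, and so bounds a star-shaped domain $\cO[h]$. Put
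\[
  \psi_h:=K*\chi_{\cO[h]},\qquad S(h):=(\psi_h\circ\phi)'.
\]
Since $\psi_0$ is radial, $S(0)=0$. The divergence theorem, applied outside a shrinking disc about $z$, gives
\begin{equation}\label{eq:green}
  \nabla\psi_h(z)=\int_\T K\big(z-\phi(t)\big)\,i\phi'(t)\,dt\qquad\text{for all }z\in\C,
\end{equation}
and hence
\begin{equation}\label{eq:S}
  S(h)(\theta)=\int_{-\pi}^{\pi}K\big(\phi(\theta+t)-\phi(\theta)\big)\,\big(i\phi'(\theta+t)\big)\cdot\phi'(\theta)\,dt.
\end{equation}

We look for equilibria of the form
\begin{equation}\label{eq:ansatz}
  \omega=\sum_{j=1}^N\frac{\gamma_j}{r_j^2}\,\chi_{\cD_j},\qquad
  \cD_j=z_j+r_j\cO_j,\qquad \cO_j=\cO[\delta_jf_j],
\end{equation}
where $\eps\ne0$ is small and
\begin{equation}\label{eq:scaling}
  r_j=\eps b_j,\qquad \delta_j=r_j|r_j|^\alpha.
\end{equation}
Thus $\partial\cO_j$ is parametrized by $\phi_j:=w+\delta_jf_j$, and the $\cD_j$ have disjoint closures. The patches follow the motion $\dot z=i(\Omega z+U)$ if and only if the relative velocity $i\nabla\Psi$ is tangent to their boundaries. So \emph{$\omega$ is an equilibrium if and only if $\Psi$ is constant on each $\partial\cD_j$.}

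By \eqref{eq:gradK} and \eqref{eq:scaling} we have $\nabla K(r_jz)=\delta_j^{-1}\nabla K(z)$. Rescaling each patch to unit size therefore gives
\begin{equation}\label{eq:F}
  \frac1{r_j}\,\partial_\theta\Psi(z_j+r_j\phi_j)
  =\gamma_j\frac{S(\delta_jf_j)}{\delta_j}+E_j\cdot\phi_j'
  =:\cF_j(r,\delta,f,\lambda_1),
\end{equation}
where
\begin{equation}\label{eq:E}
  E_j:=\sum_{k\ne j}\gamma_k\int_{\cO_k}\nabla K(z_j-z_k+r_j\phi_j-r_k\xi)\,dA(\xi)-\Omega(z_j+r_j\phi_j)-U.
\end{equation}
We take the middle expression in \eqref{eq:F} as the definition of $\cF_j$ for \emph{independent} parameters $r,\delta\in\R^N$. The relations \eqref{eq:scaling} will be imposed only after the equations have been solved.

\subsection{Regularity and linearization of the functional}\label{sec:regularity}
Fix $\beta\in(0,1)$. Let $\mathcal A$, with norm $\|\cdot\|$, be either of the Banach algebras
\[
  C^\beta(\T),\qquad
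  \mathcal W:=\Big\{g=\sum_{n\in\mathbb Z}g_nw^n:\ \sum_{n\in\mathbb Z}2^{|n|}|g_n|<\infty\Big\}.
\]
The first will give uniqueness in a large class, and the second will give regularity. In both, translation and complex conjugation are isometries and $\Pi$ is bounded. Both norms also satisfy Minkowski's inequality, directly from their definitions:
\begin{equation}\label{eq:mink}
  \Big\|\int g(t,\cdot)\,dt\Big\|\le\int\|g(t,\cdot)\|\,dt,
\end{equation}
where the integral on the left is taken pointwise in $\theta$. Define the real Banach spaces
\begin{align*}
  X&:=\Big\{h\in C^1(\T):\ h'\in\mathcal A,\ \ h=\sum_{n\ge1}a_n\bar w^n\text{ with }a_n\in\C\Big\},\qquad \|h\|_X:=\|h\|+\|h'\|,\\
  Y&:=\{g\in\mathcal A:\ g\text{ is real},\ g_0=0\},\qquad\quad
  \widetilde Y:=\{g\in Y:\ g_{\pm1}=0\},
\end{align*}
where $g_n$ denotes the $n$th Fourier coefficient. Then
\begin{equation}\label{eq:split}
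  Y=\widetilde Y\oplus\{c\cdot(iw):c\in\C\}.
\end{equation}
For small $h\in X$, the argument principle shows that $\zeta+\sum a_n\zeta^{-n}$ maps $\{|\zeta|>1\}$ conformally onto the exterior of $\cO[h]$. So for $f\in X^N$ the $\phi_j$ are exactly the conformal parametrizations of \cite{HW}, where $\mathcal A=C^\beta$, with $\beta=1-\alpha$ if $\alpha>0$.

\begin{lemma}\label{lem:analytic}
The map $S\colon X\to Y$ is analytic near $0$. Each $\cF_j$ extends to an analytic map from a neighborhood of $(0,0,0,\lambda_1^*)$ in $\R^N\times\R^N\times X^N\times\R^{2N-d}$ into $Y$. With $L:=DS(0)$,
\begin{equation}\label{eq:F0}
  \cF_j(0,0,f,\lambda_1)=\gamma_jLf_j-\cP_j(\lambda)\cdot(iw).
\end{equation}
\end{lemma}

\begin{proof}
For $0<|t|\le\pi$ we factor the chord as
\[
  \phi(\theta+t)-\phi(\theta)=w\,(e^{it}-1)\,(1+Q_th),\qquad
  Q_th:=\frac{t\,\bar w}{e^{it}-1}\int_0^1h'(\theta+st)\,ds.
\]
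By \eqref{eq:mink}, the linear maps $Q_t\colon X\to\mathcal A$ are bounded uniformly in $t$. For every $\alpha\in[0,1)$ the kernel satisfies $K(ab)=K(a)+|a|^{-\alpha}(K(b)-K(1))$. It is real-analytic near $1$, so that $K(1+q)-K(1)=\sum c_{lm}q^l\bar q^m$ for small $q$, with $|c_{lm}|\le C^{l+m}$. Hence
\[
  K\big(\phi(\theta+t)-\phi(\theta)\big)=-\kappa(t)+|e^{it}-1|^{-\alpha}\sum_{l+m\ge1}c_{lm}\,(Q_th)^l\,(\overline{Q_th})^m.
\]
The other factor in \eqref{eq:S} is an $\mathcal A$-valued quadratic polynomial in $h$, with coefficients bounded uniformly in $t$. As $\mathcal A$ is a Banach algebra, the integrand of \eqref{eq:S} is a power series in $h$ whose $n$-linear term has norm at most
\[
  C^{n+1}\big(|\kappa(t)|+|e^{it}-1|^{-\alpha}\big).
\]
This weight is integrable. Integrating term by term and using \eqref{eq:mink}, we get $S(h)=\sum_{n\ge1}S_n(h,\dots,h)$ with $\|S_n\|\le C^{n+1}$ for a new constant $C$. Thus $S$ is analytic, and so is
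\[
  (\delta_j,f_j)\longmapsto\frac{S(\delta_jf_j)}{\delta_j}=\sum_{n\ge1}\delta_j^{\,n-1}S_n(f_j,\dots,f_j),
\]
which equals $Lf_j$ at $\delta_j=0$.

In \eqref{eq:E} substitute $\xi=\rho\phi_k(t)$, with $(\rho,t)\in(0,1)\times\T$ and $dA=\rho\,(i\phi_k(t))\cdot\phi_k'(t)\,d\rho\,dt$. The Jacobian and the argument of $\nabla K$ are $\mathcal A$-valued polynomials in $(r,\delta,f,\lambda_1-\lambda_1^*)$, with coefficients bounded uniformly in $(\rho,t)$. The constant term of the argument is $z_j^*-z_k^*\ne0$. Expanding $\nabla K$ about this point and integrating term by term shows that $E_j$ is analytic. At $r=\delta=0$ it equals $-\cP_j(\lambda)$, which gives \eqref{eq:F0}.

Finally, $S(h)$ and $r_jE_j\cdot\phi_j'$ are derivatives of real periodic functions. So $S$ takes values in $Y$. The same follows for $\cF_j$ when $r_j\delta_j\ne0$, and then everywhere by continuity.
\end{proof}

\begin{lemma}\label{lem:linear}
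The operator $L$ is an isomorphism from $X$ onto $\widetilde Y$, and is given by
\begin{equation}\label{eq:L}
  Lh=(\kappa_1u-\kappa*u)',\qquad u:=\Re(\bar wh).
\end{equation}
Moreover, for $c\in\C$,
\begin{equation}\label{eq:L1}
  L(c\bar w)=\frac{(\alpha+2)\Ca}{8\,\Xi_\alpha}\,\partial_\theta\Re(c\bar w^2),\qquad
  \Xi_\alpha:=\frac{(\alpha+2)\Gamma(1-\frac\alpha2)\Gamma(3-\frac\alpha2)}{4\Gamma(2-\alpha)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $h\in X$ and $\theta\in\T$, and let $s\to0$. The point $e^{it}+sh(t)$ has modulus $1+su(t)+O(s^2)$ and argument $t+O(s)$. So $\partial\cO[sh]$ is a polar graph $\rho=R_s(t)=1+su(t)+O(s^2)$, and
\[
  \psi_{sh}(w+sh)-\psi_0(w)=\big[\psi_{sh}(w+sh)-\psi_{sh}(w)\big]+\int_\T\int_1^{R_s(t)}K(w-\rho e^{it})\,\rho\,d\rho\,dt.
\]
Since $\nabla K$ is locally integrable, $\nabla\psi_{sh}\to\nabla\psi_0$ locally uniformly, and \eqref{eq:green} gives $\nabla\psi_0(w)=\kappa_1w$. The bracket is therefore $s\kappa_1u(\theta)+o(s)$. The double integral is $-s(\kappa*u)(\theta)+o(s)$ by dominated convergence, because $|w-\rho e^{it}|^2\ge\rho|w-e^{it}|^2$. As a function of $\theta$, the left-hand side is a primitive of $S(sh)$, and $S(sh)=sLh+o(s)$ uniformly by Lemma~\ref{lem:analytic}. This proves \eqref{eq:L}.

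Next we find the $\kappa_n$. If $\alpha=0$, the series $-\ln|e^{it}-1|=\sum_{n\ge1}n^{-1}\cos nt$ gives $\kappa_n=1/(2n)$ for $n\ge1$. If $\alpha>0$, then $\kappa$ is a multiple of $(\sin\frac t2)^{-\alpha}$ on $(0,2\pi)$. Integrating the derivative of $\kappa(t)\sin\frac t2\cos(n+\frac12)t$ over this interval gives $(1-\alpha)(\kappa_n+\kappa_{n+1})=(2n+1)(\kappa_n-\kappa_{n+1})$, while $\kappa_0$ is a Beta integral. Thus
\[
  \kappa_{n+1}=\frac{2n+\alpha}{2n+2-\alpha}\,\kappa_n\quad(n\ge0),\qquad
  \kappa_0=\frac{\Ca\,\Gamma(1-\alpha)}{\alpha\,\Gamma(1-\frac\alpha2)^2}.
\]
In both cases $\kappa_1>\kappa_2>\kappa_3>\cdots$ and
\[
  \kappa_1-\kappa_2=\frac{\Ca\,\Gamma(2-\alpha)}{2\,\Gamma(1-\frac\alpha2)\Gamma(3-\frac\alpha2)}.
\]
Since $\kappa*w^n=\kappa_{|n|}w^n$, this yields \eqref{eq:L1}.

By \eqref{eq:L}, $L$ is the composition of $h\mapsto u'$ and $g\mapsto\kappa_1g-\kappa*g$. The first map is an isomorphism $X\to\widetilde Y$: its inverse takes the primitive $u$ of mean zero and sets $h=2w\,\Pi u$. The second is injective on $\widetilde Y$, because $\kappa_n\ne\kappa_1$ for $n\ge2$. By \eqref{eq:mink}, approximating $\kappa$ in $L^1$ by trigonometric polynomials approximates $g\mapsto\kappa*g$ in norm by operators of finite rank. This operator is therefore compact, and as $\kappa_1>0$ the Fredholm alternative completes the proof.
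\end{proof}

\subsection{Existence of vortex patch equilibria}\label{sec:existence}
We can now state Theorem~\ref{thm:main} in full. In the statement, $X$ is built on $\mathcal A=C^\beta(\T)$.

\begin{theorem}\label{thm:precise}
Let $\alpha\in[0,1)$, $\beta\in(0,1)$ and $b_1,\dots,b_N>0$, and let $\lambda^*$ be a non-degenerate solution of \eqref{eq:P}. There are $\eps_1>0$, an open ball $\cN\subset X^N\times\R^{2N-d}$ centered at $(0,\lambda_1^*)$, and a $C^1$ curve $(f,\lambda_1)\colon(-\eps_1,\eps_1)\to\cN$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item For $0<|\eps|<\eps_1$, the vorticity \eqref{eq:ansatz}--\eqref{eq:scaling} is an equilibrium at the point $(f(\eps),\lambda_1(\eps))$, and at no other point of $\cN$. In particular, this is the only continuous curve of equilibria on $(-\eps_1,\eps_1)$ taking the value $(0,\lambda_1^*)$ at $\eps=0$.
\item We have $\lambda_1(\eps)=\lambda_1^*+O(\eps^2)$ and
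\[
  f_j(\eps)=\eps b_jc_j\bar w+O(\eps^2),\qquad
  c_j:=\Xi_\alpha\sum_{k\ne j}\frac{\gamma_k^*}{\gamma_j^*}\,\frac{(z_k^*-z_j^*)^2}{|z_k^*-z_j^*|^{\alpha+4}}.
\]
\item We have $\lambda_1(-\eps)=\lambda_1(\eps)$ and $f(-\eps)(\theta)=f(\eps)(\theta+\pi)$.
\item The domains $\cO_j$ are strictly convex and have real-analytic boundaries.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: solving with a drift.}
Let $Z\subset\C^N=\R^{2N}$ be the orthogonal complement of the range of $D_{\lambda_1}\cP(\lambda^*)$, so that $\dim Z=d$. Consider the system
\begin{equation}\label{eq:drift}
  \cF_j(r,\delta,f,\lambda_1)-p_j\cdot\phi_j'=0,\qquad j=1,\dots,N,
\end{equation}
for the unknowns $(f,\lambda_1,p)\in X^N\times\R^{2N-d}\times Z$. By Lemma~\ref{lem:analytic}, its left-hand side is analytic with values in $Y^N$. For $r=\delta=0$ it vanishes at $(0,\lambda_1^*,0)$, where its derivative in the unknowns is
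\[
  (\dot f,\dot\lambda_1,\dot p)\longmapsto
  \Big(\gamma_j^*L\dot f_j-\big(D_{\lambda_1}\cP_j(\lambda^*)\dot\lambda_1+\dot p_j\big)\cdot(iw)\Big)_{j=1}^N.
\]
By non-degeneracy, $(\dot\lambda_1,\dot p)\mapsto D_{\lambda_1}\cP(\lambda^*)\dot\lambda_1+\dot p$ is a bijection onto $\C^N$. So the derivative is an isomorphism, by Lemma~\ref{lem:linear} and \eqref{eq:split}. For small $(r,\delta)$, the implicit function theorem gives a solution $(f,\lambda_1,p)$ which is analytic in $(r,\delta)$ and unique in a product of balls $\cN\times\{|p|<\eta\}$.

This holds for both choices of $\mathcal A$, and we keep the ball $\cN$ obtained for $C^\beta$. Since $\mathcal W$ embeds continuously in $C^\beta$, the two solutions agree for small $(r,\delta)$. Now impose \eqref{eq:scaling}. As $\eps\mapsto\eps|\eps|^\alpha$ is $C^1$, the solution becomes a $C^1$ function of $\eps$.

\smallskip
\emph{Step 2: the drift vanishes.}
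If $N=1$, then $(0,\lambda_1^*,0)$ solves \eqref{eq:drift} for all $(r,\delta)$, so $p=0$ by uniqueness. Let $N\ge2$. The linear map
\[
  \R^d\ni\mu\longmapsto\big(\gamma_j^*V_{\mu,\lambda^*}(z_j^*)\big)_{j=1}^N
\]
is injective, because $V_{\mu,\lambda^*}$ has at most one zero when $\mu\ne0$. Differentiating Lemma~\ref{lem:identity}(i) in $\lambda_1$ at $\lambda^*$, where $\cP=0$, shows that its values lie in $Z$. It is therefore onto $Z$, and we can write $p_j=\gamma_j^*V_{\mu,\lambda^*}(z_j^*)$ with $|\mu|\le C|p|$.

Let $\eps\ne0$. By \eqref{eq:F} and \eqref{eq:drift}, the function $\Psi(z)-p_j\cdot z$ is constant on $\partial\cD_j$. Since $V=V_{\mu,\lambda}$ is divergence free, the divergence theorem gives $\int_{\cD_j}(\nabla\Psi-p_j)\cdot V\,dA=0$. Hence, by Lemma~\ref{lem:identity}(ii),
\[
  0=\int_\C\omega\,\nabla\Psi\cdot V\,dA
   =\sum_{j=1}^Np_j\cdot\gamma_j\int_{\cO_j}V_{\mu,\lambda}(z_j+r_j\xi)\,dA(\xi)
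   =\pi|p|^2+o(1)\,|p|\,|\mu|
\]
as $r\to0$. The last equality holds because $V_{\mu,\lambda}$ is linear in $\mu$, while $\lambda\to\lambda^*$ and $\cO_j$ tends to the unit disc. Thus $p=0$ for small $\eps$, and $\omega$ is an equilibrium.

Conversely, any equilibrium in $\cN$ solves \eqref{eq:drift} with $p=0$, and so is the one just found. The set of $\eps$ at which another continuous curve of equilibria agrees with ours is then both open and closed. This proves (i).

\smallskip
\emph{Step 3: the shape of the patches.}
The function $\cF_j(r,\delta,0,\lambda_1^*)$ does not depend on $\delta$. We expand \eqref{eq:E} in $r$, using $\cP(\lambda^*)=0$, $w\cdot(iw)=0$, and the fact that $\xi$ has mean zero on the unit disc:
\[
  \cF_j(r,\delta,0,\lambda_1^*)=\pi r_j\sum_{k\ne j}\gamma_k^*\,\big(D^2K(z_j^*-z_k^*)w\big)\cdot(iw)+O(|r|^2).
\]
By \eqref{eq:gradK},
\[
  \pi\big(D^2K(a)w\big)\cdot(iw)
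  =-\frac{(\alpha+2)\Ca}{2}\,\frac{(a\cdot w)\,(a\cdot(iw))}{|a|^{\alpha+4}}
  =-\frac{(\alpha+2)\Ca}{8}\,\partial_\theta\Re\frac{a^2\bar w^2}{|a|^{\alpha+4}}.
\]
Comparison with \eqref{eq:L1} gives $\cF_j(r,\delta,0,\lambda_1^*)=-\gamma_j^*L(r_jc_j\bar w)+O(|r|^2)$. By implicit differentiation of \eqref{eq:drift}, the part of $(f_j,\lambda_1)$ which is linear in $(r,\delta)$ is $(r_jc_j\bar w,0)$. This is (ii).

Replacing $(\eps,f)$ by $(-\eps,f(\cdot+\pi))$ turns the curve $z_j+r_j\phi_j(\theta)$ into $z_j+r_j\phi_j(\theta+\pi)$, and so leaves $\omega$ unchanged. Since $\cN$ is invariant under this shift, (iii) follows from (i).

Finally, $f_j'$ is bounded in $\mathcal W$ by Step 1. So $\phi_j$ is real-analytic and tends to $w$ in $C^2$. The curvature $(i\phi_j')\cdot\phi_j''/|\phi_j'|^3$ of $\partial\cO_j$ therefore tends uniformly to $1$, which gives (iv).
\end{proof}

\begin{remark}\label{rem:b}
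By Step 1, $(f,\lambda_1)$ is a convergent power series in the $2N$ quantities $\eps b_j$ and $\eps|\eps|^\alpha b_j^{1+\alpha}$. Every smallness condition in the proof concerns $r$ alone, so $\eps_1$ can be taken to be a constant divided by $\max_jb_j$. By continuity, $p$ still vanishes if some of the $b_j$ are zero. Such an index $j$ enters the other equations as a point vortex of circulation $\pi\gamma_j$. Its own equation is $\gamma_jLf_j+E_j\cdot(iw)=0$ with $E_j$ constant. By \eqref{eq:split} this forces $E_j=0$, which says that the point vortex follows the rigid motion. We thus also obtain the mixed equilibria of \cite[Remark 1.4]{HW}.
\end{remark}

\begin{remark}
In the statement of the theorem in the arXiv version of \cite{HW}, the coefficient $c_j$ is printed with $(\overline{z_k}-\overline{z_j})^2$ in the numerator. This makes no difference when $c_j$ is real, as in the examples treated there. In general the conjugation should be omitted: rotating a patch through an angle $t$ multiplies the coefficient of $\bar w$ by $e^{2it}$. The formula in (ii) agrees with the one obtained for $\alpha=0$ within the proof in \cite{HW}.
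\end{remark}

\end{document}
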